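\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Sd}{\operatorname{Sc}^{\rtimes_\downarrow}}
\newcommand{\sys}{\operatorname{sys}_2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\itm}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\stp}[1]{\par\smallskip\textit{#1}}
\newcommand{\eop}{\hfill$\square$\par}

\title{Non-Additivity of $\T^\rtimes$-Stabilized Scalar Curvature\\ under Riemannian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Gromov's Riemannian additivity conjecture and his sup-metric product conjecture for the invariant $\Sd$. Every sphere of dimension at least $10$ carries metrics for which this invariant is arbitrarily small on all non-zero multiples of the fundamental class, while on the Riemannian square it is at least $1$.
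\end{abstract}

\section{$\Sd$ and products}

The \emph{$\T^\rtimes$-stabilized scalar curvature} of a closed Riemannian manifold $Y$ is the lowest eigenvalue
\[
\Sc^\rtimes(Y)=\lambda_1\bigl(-4\Delta+\Sc(Y)\bigr).
\]
It is the supremum of the lower scalar curvature bounds of the warped products $Y\rtimes\T^N$, see \cite[\S1]{Gr}. For a class $h\in H_m(X)$ in a metric space $X$, Gromov defines $\Sd(h)$ as the supremum of $\Sc^\rtimes(Y)$ over closed oriented Riemannian $m$-manifolds $Y$ with distance decreasing maps $Y\to X$ representing $h$. For Riemannian $X$ the maps may be taken smooth. The subscript ``sp'' restricts $Y$ to spin manifolds, the subscript ``area'' admits all area decreasing maps, and
\[
\Sd(h)_\Q=\sup_{N\neq0}\Sd(Nh).
\]
Products of representing manifolds show that
\begin{equation}\label{super}
\Sd(h_1\otimes h_2)\geq\Sd(h_1)+\Sd(h_2)
\end{equation}
in a Riemannian product $X_1\times X_2$, and likewise for $\Sd_{\rm sp}$.

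\itm{1.A. Known cases of additivity.}
The main results of \cite{Gr} are cases of equality in \eqref{super}. They cover cylinders $X\times[a,b]$ of dimension $\leq8$ \cite[\S4.A]{Gr} and, in the spin version, products of round spheres and of certain manifolds with non-negative curvature operator \cite[\S\S5.A, 5.C]{Gr}. In particular, round spheres of any radii satisfy
\begin{equation}\label{round}
\Sd_{\rm sp}[X_i]=\Sc(X_i),\qquad \Sd_{\rm sp}[X_1\times X_2]=\Sc(X_1)+\Sc(X_2).
\end{equation}
Additivity for rectangular solids amounts to the stabilized cube inequality, see \cite{WXY} for spin manifolds and \cite{Bi} for all manifolds. Related recent results are the rigidity of products of convex hypersurfaces \cite{LZ} and Llarull's theorem without the spin condition \cite{WWXZ}.

\itm{1.B. The conjectures.}
The \emph{Riemannian additivity conjecture} \cite[\S4.D]{Gr} asserts equality in \eqref{super} for the fundamental classes of all oriented Riemannian manifolds. The \emph{sup-metric product conjecture} \cite[\S4.E]{Gr} asserts it for all rational homology classes, even when $X_1\times X_2$ carries the smaller metric $\max(\operatorname{dist}_1,\operatorname{dist}_2)$. For integer classes there are exceptions caused by torsion, see \cite{GH} and \cite[\S5.D]{Gr}, so the substance of both conjectures lies in the rational case.

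We show that both fail in the rational case, and that no constant factor repairs them.

\itm{1.C. Theorem.}
\emph{Let $X_1$, $X_2$ be closed connected oriented manifolds of dimensions $\geq10$, each of which is simply connected or admits a metric with $\Sc>0$. Then for every $\varepsilon>0$ there are Riemannian metrics on $X_1$ and $X_2$ such that}
\[
\Sd[X_1]_\Q\leq\varepsilon,\qquad \Sd[X_2]_\Q\leq\varepsilon,\qquad \Sd[X_1\times X_2]\geq1 .
\]
\emph{In fact, $X_1\times X_2$ receives a distance decreasing map of degree one from a closed connected manifold $Y$ with $\Sc(Y)\geq1$. If both $X_i$ are spin and admit metrics with $\Sc>0$, then $Y$ can be taken spin. If $X_1=X_2$, the two metrics can be taken equal.}

\medskip
The upper bounds allow all non-zero degrees and non-spin manifolds, and the lower bound needs no stabilization. Together with \eqref{round}, the theorem shows that on spheres \eqref{super} is the only relation between the three spin invariants.

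\itm{1.D. Corollary.}
\emph{Let $m_1,m_2\geq10$. As $X_i$ runs through all Riemannian metrics on $S^{m_i}$, the triple}
\[
\bigl(\Sd_{\rm sp}[X_1],\ \Sd_{\rm sp}[X_2],\ \Sd_{\rm sp}[X_1\times X_2]\bigr)
\]
\emph{takes exactly the values $(s_1,s_2,s)\in\R^3$ with $s_1,s_2>0$ and $s\geq s_1+s_2$.}

\medskip
For general homology classes, the failure occurs already in degree two. The next theorem also refutes the area version \cite[(4.2)]{Gr} of the product inequality.

\itm{1.E. Theorem.}
\emph{Let $h$ generate $H_2(S^2\times S^3)$. For every $\varepsilon>0$ there is a Riemannian metric on $S^2\times S^3$ such that $\Sd_{\rm area}(h)_\Q\leq\varepsilon$, while $\Sd_{\rm sp}(h\otimes h)\geq1$ in the Riemannian square.}

\itm{1.F. Example.}
For the sup-metric, a failure by a bounded factor can be seen directly. The constant test function and the Gauss--Bonnet formula give
\begin{equation}\label{GB}
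\Sc^\rtimes(\Sigma)\leq 8\pi/\operatorname{area}(\Sigma)
\end{equation}
for a closed connected surface $\Sigma$. Give $\CP^2$ the Fubini--Study metric in which lines have area $4\pi$, so that $\Sc=6$. The class $h$ of a line has $\Sd(h)_\Q=2$ by \eqref{GB} and Wirtinger's inequality. On the other hand,
\[
h\otimes h=[\text{diagonal}]-[\CP^2\times{\rm pt}]-[{\rm pt}\times\CP^2],
\]
and these three copies of $\CP^2$ are isometrically embedded for the sup-metric. Hence $\Sd(h\otimes h)\geq6>2+2$ for that metric.

\itm{1.G. Outline.}
In Section~\ref{s3} we construct a metric on $B=S^2\times S^3$ in which all essential surfaces have large area, although $h\otimes h$ is represented by a submanifold $S^2\times S^2\subset B\times B$ with $\Sc\geq5$. The main task is then to pass from $h$ to a fundamental class. In Section~\ref{s4} we pull this metric back to $S^2\times\T^k$ by means of a map $\T^k\to S^3$ many of whose fibres carry all of $\pi_1(\T^k)$. The torus has metrics whose scalar curvature is large except on a subset that can be pushed into any one of these fibres. Over the square of this subset we use the positive curvature of $S^2\times S^2\subset B\times B$, and elsewhere that of the tori. In Section~\ref{s5} we transplant a large piece of $S^2\times\R^k$ into the given manifolds.

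\section{Necks and systoles}\label{s2}

\noindent\textbf{2.A. Standard constructions.} We use the following four facts.

\stp{{\rm(i)} Surgery} (\cite{GL,SY}; see \cite{BD} for a general lower bound $\sigma$). Let $S$ be a framed embedded sphere of codimension $\geq3$, with $\Sc>\sigma$ along $S$. Then the manifold obtained by surgery on $S$ has a metric which agrees with the old one outside an arbitrarily thin tube around $S$, has $\Sc>\sigma$ on the rest, and is a product near the hypersurface along which the new piece is attached.

\stp{{\rm(ii)} Bending.} Let $\Sc(x)>\sigma$ in dimension $\geq3$. The first step of the construction in \cite{GL} replaces a small ball $D$ about $x$ by a hypersurface in $(D\setminus\{x\})\times\R$ which has $\Sc>\sigma$ and ends in the cylinder over a small geodesic sphere. This hypersurface is defined by a curve in the $(\operatorname{dist}(x,\cdot),t)$-plane. It is therefore invariant under the isometries fixing $x$, and the construction applies at isolated orbifold points. The projection to $D$ does not increase lengths.

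\stp{{\rm(iii)} Extension.} Let $W$ be a compact connected manifold of dimension $\geq6$ with $\partial W=\partial_0W\sqcup\partial_1W$, such that $(W,\partial_0W)$ is $2$-connected. Then every metric with $\Sc>0$ on $\partial_1W$ extends to a metric with $\Sc>0$ on $W$ which is a product near $\partial W$. Indeed, by \cite{Wall}, $W$ is built on $\partial_0W$ without handles of index $\leq2$. So it is the trace of surgeries of codimension $\geq3$ on $\partial_1W$, and Gajer's theorem \cite{Ga,Walsh} applies.

\stp{{\rm(iv)} Slow variation.} Let $g_u$, $u\in[0,1]$, be a smooth family of metrics on a closed manifold $Z$. Let $u\colon(N,q)\to[0,1]$ satisfy $|du|,|\nabla^2u|\leq\eta\leq1$. Then, on $Z\times N$,
\[
\Sc(g_u+q)=\Sc(g_u)+\Sc(q)+O(\eta),
\]
with a constant depending only on the family and on $\dim N$. This is because the remaining terms are bounded multiples of $\Delta u$ and $|du|^2$. In particular, if $\Sc(Z,g)>0$, then any two constant multiples of $g$ are joined by a \emph{tapered cylinder}, which has $\Sc>0$ and is a product near its ends.

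\medskip
Cycles and chains below are compactly supported integral currents, and ``area'' means mass. Let $\sys(M)$ be the infimum of the areas of the $2$-cycles which are non-zero in $H_2(M;\Q)$. It is positive for compact $M$ \cite{FF}. The next lemma is the usual coarea argument of systolic geometry, compare \cite{BK}.

\itm{2.B. Neck lemma.}
\emph{Let $M$ be a closed Riemannian manifold which is a product near a closed two-sided hypersurface $Z$. Let $M|Z$ be $M$ cut open along $Z$, and let $M_\ell\supset M|Z$ be obtained by inserting the neck $Z\times[0,\ell]$. Given $A$, for large $\ell$ every $2$-cycle in $M_\ell$ of area $\leq A$ is homologous to a cycle in $M|Z$ of area $\leq A+1$.}

\stp{Proof.} Some slice of the cycle by a level $Z\times\{s\}$ is a $1$-cycle of length $\leq A/\ell$. For large $\ell$ this slice bounds a chain of area $\leq1/2$ in $Z\times\{s\}$, by the isoperimetric inequality for small cycles \cite{FF}. Cut $M_\ell$ along this level and use the chain to close the cycle on both sides. Then retract the two parts of the neck to $M|Z$, which does not increase areas.\eop

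\medskip
Our upper bounds for fundamental classes come from a theorem of Bi and Zhu, which extends Zhu's inequality \cite{Zhu} to cubes and to all dimensions.\footnote{We state \cite[Theorem~C]{BZ} with $\lambda=-1$. This value is admissible in every dimension, and the weighted curvature used there is then $\Sc+2\Delta\psi-\frac m{m+1}|d\psi|^2\geq\Sc+2\Delta\psi-|d\psi|^2$.}

\itm{2.C. Systolic cube inequality \cite{BZ}.}
\emph{Let $Q$ be a compact oriented Riemannian $m$-manifold with a smooth map of non-zero degree}
\[
(Q,\partial Q)\to S^2\times\bigl([-1,1]^{m-2},\partial[-1,1]^{m-2}\bigr).
\]
\emph{Let $d_j$ be the distance between the preimages of the $j$th pair of opposite faces. Suppose that every $2$-cycle in $Q$ of non-zero degree over $S^2$ has area $\geq A$, and that $\Sc+2\Delta\psi-|d\psi|^2\geq\sigma$ for some smooth function $\psi$. Then}
\[
\sigma\leq\frac{8\pi}A+8\pi^2\sum_jd_j^{-2}.
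\]

On a closed manifold $Y$ the curvature hypothesis holds with $\sigma=\Sc^\rtimes(Y)$, if $e^{-\psi/2}$ is a first eigenfunction of $-4\Delta+\Sc$ on each component.

\section{Non-additivity on homology}\label{s3}

Let $B=S^2\times S^3$, where $S^3=\R^3\cup\{\infty\}$. Fix embeddings $e_1,e_2\colon S^2\to\R^3$ onto disjoint round spheres, and define disjoint embeddings $j_1,j_2\colon S^2\times S^2\to B$ by
\[
j_1(x_1,x_2)=(x_1,e_1(x_2)),\qquad j_2(x_1,x_2)=(x_2,e_2(x_1)).
\]

\itm{3.A. Proposition.}
\emph{For every $A>0$ there is a metric $b$ on $B$ with $\sys(B,b)\geq A$ such that the metric $\gamma_0=j_1^*b+j_2^*b$ on $S^2\times S^2$ has $\Sc(\gamma_0)\geq5$.}

\stp{Proof.} Steps 1--4 produce an auxiliary metric $\gamma$ on $S^2\times S^2$ with $\Sc(\gamma)>11$ and $\sys(\gamma)>A+1$.\footnote{For the background of such systolic questions see \cite{Ri} and \cite[\S5.D(ii)]{Gr}. The \emph{stable} $2$-systole of such metrics is bounded \cite{St}.} Step 5 extends it to $B$.

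\stp{Step 1. A weighted projective plane.} Let $n$ be a large odd integer. The numbers $(a_0,a_1,a_2)=(n,n+1,n+2)$ are pairwise coprime and have an even sum. Let $S^1$ act on the unit sphere $S^5\subset\mathbb C^3$ with these weights, and let $O=S^5/S^1$. The action is free off the three coordinate circles, so $O$ is an orbifold with three isolated singular points. By O'Neill's formula its sectional curvature is $\geq1$. Hence $\Sc(O)\geq12$.

The complement of the three circles in $S^5$ is $2$-connected. So the regular part $O_{\rm reg}$ is simply connected, and the Euler class of the circle bundle maps $H_2(O_{\rm reg})$ isomorphically to $\Z$. If $\mathcal L$ is the associated line bundle, then $TO_{\rm reg}\oplus\R^2\cong\bigoplus_j\mathcal L^{a_j}$. As $\sum a_j$ is even, $O_{\rm reg}$ is spin.

In the coordinates $z_j=x_j+iy_j$, the form $\sum_ja_j^{-1}(x_j\,dy_j-y_j\,dx_j)$ on $S^5$ is invariant and equals $1$ on the generator of the action. So it is a connection form. Its curvature $\sum_j2a_j^{-1}dx_j\wedge dy_j$ is at most $2/n$ on orthonormal pairs, and its period on a non-zero class is a non-zero multiple of $2\pi$. Therefore
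\[
\sys(O_{\rm reg})\geq\pi n .
\]

\stp{Step 2. Doubling.} Apply 2.A(ii) at the three singular points and truncate the cylinders. This gives a compact manifold $O^\circ$ with $\Sc>11$, which is a product near its three boundary components. These are lens spaces $L_0,L_1,L_2$, where $L_j$ surrounds the image of the $z_j$-axis. The projection $O^\circ\to O_{\rm reg}$ is a homotopy equivalence that does not increase lengths, so $\sys(O^\circ)\geq\pi n$. Let $M$ be the double of $O^\circ$, with long necks inserted along the $L_j$. By 2.B,
\[
\Sc(M)>11,\qquad\sys(M)\geq\pi n-2 .
\]

\stp{Step 3. Two surgeries turn $M$ into $S^2\times S^2$.} As a smooth manifold, $O^\circ$ is the preimage under $(|z_0|^2,|z_1|^2,|z_2|^2)$ of a triangle with its corners cut off. The fibres are $2$-tori over interior points and circles over the three sides $z_j=0$. Cut off thin strips along the sides $z_1=0$ and $z_2=0$. The preimage of what remains is $S^1\times D^2\times[0,1]\cong S^1\times D^3$. The preimage of each strip is a copy of $S^1\times D^2\times[0,1]$, attached along $S^1\times\partial D^2\times[0,1]$.

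Let $I_j\subset\{z_j=0\}$, $j=1,2$, be the arc ${\rm pt}\times\{0\}\times[0,1]$ over the $j$th strip. Thus $I_1$ joins $L_0$ to $L_2$, and $I_2$ joins $L_0$ to $L_1$. Removing a tube around $I_j$ turns the preimage of the strip, up to a collar, into a $2$-handle. So the complement $O'\subset O^\circ$ of the two tubes is $S^1\times D^3$ with two $2$-handles attached. It is simply connected, because the arcs have codimension three. Hence the attaching circles represent coprime integers in $\pi_1(S^1\times D^3)$.

Now consider the $5$-dimensional handlebody $O'\times[0,1]$. Handle slides carry out the Euclidean algorithm and make these integers $1$ and $0$. Homotopic links in $S^1\times S^3$ are isotopic, so the first $2$-handle then cancels the $1$-handle. What is left is $D^5$ with one $2$-handle, that is, a $D^3$-bundle over $S^2$. It is spin, hence trivial. Its boundary, which is the double of $O'$, is thus diffeomorphic to $S^2\times S^2$.

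The doubles of $I_1$, $I_2$ are disjoint circles $C_1,C_2\subset M$. Surgery on them, with the doubled framings, gives exactly the double of $O'$.

\stp{Step 4. The systole stays large.} For small $\rho$ there is a smooth $2$-Lipschitz map $\kappa\colon M\to M$, homotopic to the identity, which sends the $\rho$-tubes around $C_1$, $C_2$ to these circles. It is obtained by a radial reparametrization of the $3\rho$-tubes. Perform the surgeries inside the $\rho$-tubes by 2.A(i), keeping $\Sc>11$. Then $S^2\times S^2=M_1\cup M_2$, where $M_1\subset M$ is the complement of two thinner tubes and $M_2$ consists of two copies of $D^2\times S^2$.

The lens space $L_2$ meets $C_1$ transversally in one point and misses $C_2$. So the meridian sphere of $C_1$ bounds in $M_1$. Using $L_1$, the same holds for the meridian of $C_2$. It follows that $H_2(M_1)\to H_2(M)$ is injective and that $H_2(M_2)\to H_2(S^2\times S^2)$ is zero.

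The metric on $M_1$ has been changed only where $\kappa$ has rank $\leq1$. Hence $\kappa\colon M_1\to M$ multiplies areas by at most $4$, and $\sys(M_1)\geq(\pi n-2)/4$. Insert long necks between $M_1$ and $M_2$. By 2.B the resulting metric $\gamma$ has $\sys(\gamma)\geq(\pi n-2)/4-2$, which exceeds $A+1$ for large $n$.

\stp{Step 5. Extension to $B$.} Let $Z\subset B$ be the union of the images of $j_1$ and $j_2$, with the metric $\gamma$ transported to each. Choose a metric on $B$ equal to $\gamma+ds^2$ near $Z$. Multiply it by a constant $c^2\geq1$ so large that $\sys(B|Z)>A+1$. Into the cut glue $Z\times[-1,1]$ with the metric $\varphi(s)^2\gamma+ds^2$, where $\varphi\geq1$, $\varphi(0)=1$, and $\varphi=c$ near $\pm1$. This piece also has $\sys>A+1$, since its projection to $(Z,\gamma)$ does not increase areas.

Finally, insert long necks along $Z\times\{\pm1\}$. By 2.B the result has $\sys\geq A$. Identify it with $B$ so that $Z\times\{0\}$ becomes $Z$. The metric $b$ so obtained has $j_1^*b=j_2^*b=\gamma$. Thus $\gamma_0=2\gamma$ and $\Sc(\gamma_0)>11/2$.\eop

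\itm{3.B. Proof of Theorem 1.E.}
Take $A=8\pi/\varepsilon$. If an area decreasing map from a surface to $(B,b)$ represents $Nh$, $N\neq0$, then some component of the surface has area $\geq A$. By \eqref{GB}, $\Sd_{\rm area}(h)_\Q\leq\varepsilon$. The map $(j_1,j_2)\colon(S^2\times S^2,2\gamma_0)\to B\times B$ is distance decreasing, and its source is spin with $\Sc\geq1$. It represents $h\otimes h$, because $e_1$ and $e_2$ are null-homotopic.\eop

\section{Non-additivity for $S^2\times\T^k$}\label{s4}

Throughout this section $k\geq8$ and $\T^k=\R^k/\Z^k$.

\itm{4.A. Lemma.}
\emph{There are a closed connected $(k-4)$-manifold $V$ which admits a metric with $\Sc>0$, and an open embedding $V\times\R^4\subset\T^k$ with non-dense image which induces an isomorphism on $\pi_1$.}

\stp{Proof.} Let $H$ be the union of the handles of index $\leq2$ in a handle decomposition of $\T^k$ with one $0$-handle. We claim that $H\cong H'\times D^3$, where $H'$ is a $(k-3)$-dimensional handlebody with handles of the same indices. The handles of index $\leq1$ form a product $H_1'\times D^3$. The attaching circles can be homotoped, and hence isotoped, into $\partial H_1'\times\{0\}$. Their framings come from framings in $\partial H_1'$, since $\pi_1SO(k-5)\to\pi_1SO(k-2)$ is onto. This proves the claim.

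Let $V=\partial H'$. It is obtained from a sphere by surgeries of codimension $\geq k-5\geq3$. So it admits $\Sc>0$, and $\pi_1(V)=\pi_1(H')=\pi_1(\T^k)$. An open collar of $V$ in the interior of $H'$, multiplied by the interior of $D^3$, gives the embedding.\eop

\medskip
Write the points of $V\times\R^4$ as $(v,w)$. Put $r=|w|$ there, and $r=\infty$ on the rest of $\T^k$. Fix three smooth monotone functions of $r$, each of which is locally constant off a compact part of the indicated interval:
\begin{align*}
&\tau\ \text{ goes from $0$ to $1$ in }(2,3),\\
&\beta\ \text{ goes from $1$ to $0$ in }(3,4),\\
&\alpha\ \text{ goes from $0$ to $1$ in }(4,5).
\end{align*}
We regard them as smooth functions on $\T^k$.

Let $D_0=\{|w|\leq5\}$, and let $D_1\subset\R^4$ be a closed round ball disjoint from $D_0$. Choose a smooth map $p\colon\R^4\to\R^3$ supported in the interior of $D_1$, and smooth maps $\tilde e_1,\tilde e_2\colon S^2\to\R^4$, such that
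\[
p\circ\tilde e_i=e_i .
\]
For instance, let $p$ be a suitable affine surjection on a smaller ball. We also write $p\colon\T^k\to\R^3$ for the map which equals $p(w)$ on $V\times\R^4$ and $0$ elsewhere.

\itm{4.B. Lemma.}
\emph{For all $\Lambda,\eta>0$ there is a metric $q$ on $\T^k$ such that}
\[
\Sc(q)\geq-\eta\ \text{ on }\T^k,\qquad \Sc(q)>\Lambda\ \text{ on }\{r\geq2\},\qquad |d\tau|,\ |\nabla^2\tau|,\ |d\beta|,\ |dp|\leq\eta .
\]

\stp{Proof.} Let $W$ be the complement in $\T^k$ of the interiors of $V\times D_0$ and $V\times D_1$, and let $\partial_jW=V\times\partial D_j$. Removing submanifolds of codimension four changes neither $\pi_1$ nor $\pi_2$. So $\pi_2(W)=0$ and $\pi_1(\partial_0W)\to\pi_1(W)$ is an isomorphism. Thus $(W,\partial_0W)$ is $2$-connected.

Give $\partial_1W=V\times S^3$ the product of a metric $g_V$ with $\Sc>0$ and a round metric. Extend it over $W$ by 2.A(iii). Scale down until $\Sc>\Lambda$ on $W$ and $\Sc(g_V)>\Lambda$. The induced metric $g_\partial$ on $\partial_0W$ then also has $\Sc>\Lambda$. It remains to fill in the two holes.

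On $V\times D_1$ we use a product $g_V+g_D$. To define $g_D$, take a slightly smaller concentric ball whose interior contains the support of $p$. Give it a metric with $\Sc>0$ which is a round cylinder near the boundary, and scale this metric up until $|dp|\leq\eta$. On the remaining shell use a tapered cylinder ending in the prescribed round $S^3$. Then $\Sc(g_V+g_D)>\Lambda$.

On $\{2\leq r\leq5\}$ we use $g_\partial+\ell^2dr^2$, with $\ell$ so large that the bounds on $\tau$ and $\beta$ hold. On $\{r\leq1\}$ take any metric which is a product near the boundary and induces $g_\partial$ there, and scale it up until $\Sc\geq-\eta$. On $\{1\leq r\leq2\}$ join the two multiples of $g_\partial$ by a tapered cylinder.

Near the hypersurfaces where the pieces meet, the metrics are products and $\tau,\beta,p$ are constant. So the pieces can be glued smoothly without affecting the estimates.\eop

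\medskip
Now let $k_1,k_2\geq8$, and make the above choices on both tori, with the same data on $\R^4$. Put
\[
P_i=S^2\times\T^{k_i},\qquad f_i\colon P_i\to B,\qquad f_i(x,t)=(x,p(t)).
\]
Points of $P_1\times P_2$ are written $(x_1,t_1;x_2,t_2)$, and $r_i,\tau_i,\beta_i$ denote the values of $r,\tau,\beta$ at $t_i$.

For $z\in\R^4$ let $\theta_z$ be the self-map of either torus given by
\[
\theta_z(v,w)=(v,\alpha w+\beta z)
\]
on $V\times\R^4$, and by the identity elsewhere. It is the identity on $\{r\geq5\}$ and does not depend on $z$ on $\{r\geq4\}$. Checking the cases $r\leq4$, $4\leq r\leq5$ and $r\geq5$ gives
\begin{equation}\label{ptheta}
p(\theta_z(t))=p(t)+p(\beta(t)z).
\end{equation}
Define $\Theta\colon P_1\times P_2\to P_1\times P_2$ by
\begin{equation}\label{Theta}
\Theta(x_1,t_1;x_2,t_2)=\bigl(x_1,\ \theta_{\beta_2\tilde e_1(x_2)}(t_1);\ x_2,\ \theta_{\beta_1\tilde e_2(x_1)}(t_2)\bigr).
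\end{equation}
It is homotopic to the identity, by the linear homotopy in the $\R^4$-coordinates. Outside the set
\[
\Omega=\{r_1\leq4,\ r_2\leq4\}
\]
it is the product $\Theta_1\times\Theta_2$ of the maps $\Theta_i={\rm id}\times\theta_0\colon P_i\to P_i$.

\itm{4.C. Proposition.}
\emph{Let $b$ be as in {\rm3.A}. There are $\delta>0$ and a metric $G$ on $P_1\times P_2$ such that the metrics $g_i=f_i^*b+\delta\,|dt|^2$ on $P_i$ satisfy}
\begin{equation}\label{main}
\Sc(G)\geq4,\qquad \Theta^*(g_1\oplus g_2)\leq3G .
\end{equation}
\emph{Moreover, $G=G_1\oplus G_2$ outside $\Omega$, where $G_i$ is a metric on $P_i$ with $\Sc(G_i)\geq-1$ everywhere and $\Sc(G_i)>5$ on $\{r_i\geq2\}$.}

\stp{Proof.} Let $F=(f_1\times f_2)\circ\Theta$. By \eqref{ptheta},
\[
F=\bigl(x_1,\ p(t_1)+p(\beta_1\beta_2\,\tilde e_1(x_2));\ x_2,\ p(t_2)+p(\beta_1\beta_2\,\tilde e_2(x_1))\bigr).
\]
So $F=\Phi_s(x_1,x_2)$, where $\Phi_s\colon S^2\times S^2\to B\times B$ is a fixed smooth family of maps, and the parameter
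\[
s=\bigl(p(t_1),\,p(t_2),\,\beta_1\beta_2\bigr)
\]
stays in a compact subset of $\R^7$. If $r_1,r_2\leq3$, then $s=(0,0,1)$ and $\Phi_s=(j_1,j_2)$, so that $\Phi_s^*(b\oplus b)=\gamma_0$.

Choose a round metric $g_S$ on $S^2$ so large that $\gamma_1=g_S\oplus g_S$ satisfies $\gamma_1\geq\Phi_s^*(b\oplus b)$ for all $s$ that occur. In particular $\gamma_1\geq\gamma_0$. Put $\gamma_u=(1-u)\gamma_0+u\gamma_1$, and choose $\Lambda\geq5$ such that $\Sc(\gamma_u)\geq5-\Lambda$ for all $u\in[0,1]$. For this $\Lambda$ and a small $\eta\leq1$, let $q_i$ be the metrics on $\T^{k_i}$ given by 4.B. Define
\[
G=\gamma_u+q_1+q_2,\qquad\text{where}\quad u=1-(1-\tau_1)(1-\tau_2).
\]
If $u<1$, then $r_1,r_2<3$. Hence $G$ splits outside $\Omega$, with $G_i=g_S+q_i$, and these $G_i$ have the stated curvature bounds. The constants in the two estimates below do not depend on $\eta$.

\stp{Curvature.} By 2.A(iv),
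\[
\Sc(G)=\Sc(\gamma_u)+\Sc(q_1)+\Sc(q_2)+O(\eta).
\]
Where $u=0$, the first term is $\geq5$ and the next two are $\geq-\eta$. Where $u>0$, one of the $r_i$ exceeds $2$, and then $\Sc(\gamma_u)+\Sc(q_i)>5$. In both cases $\Sc(G)\geq5-O(\eta)$.

\stp{Lengths.} We have $\Phi_s^*(b\oplus b)\leq\gamma_u$ at all $(t_1,t_2)$. For $u=1$ this is the choice of $\gamma_1$. For $u<1$ the left side equals $\gamma_0\leq\gamma_u$. Also $|ds|=O(\eta)$. So for $\xi$ tangent to $S^2\times S^2$ and $\zeta$ tangent to the tori,
\[
|dF(\xi+\zeta)|\leq|\xi|_G+O(\eta)\,|\zeta|_G .
\]

Fix $\eta$ so small that $\Sc(G)\geq4$ and $F^*(b\oplus b)\leq2G$. The form $\Theta^*(g_1\oplus g_2)$ is the sum of $F^*(b\oplus b)$ and $\delta$ times a fixed quadratic form. So \eqref{main} holds for small $\delta$.\eop

\itm{4.D. Remark.}
For $k_1=k_2=8$ this already contradicts the Riemannian additivity conjecture, without the use of 2.C. Indeed, \eqref{main} gives $\Sd[P_1\times P_2]\geq1$, while the usual weighted descent (compare \cite{SY,Zhu}) gives $\Sd_{\rm area}[P_i]_\Q\leq8\pi/A$.

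To recall the descent, let $Y\to P_i$ be area decreasing of non-zero degree, with $\Sc+2\Delta\psi-|d\psi|^2>\sigma>0$ on $Y$. After a small perturbation of the metric, the class dual to a circle coordinate is represented by a smooth hypersurface minimizing $\int e^{-\psi}$ \cite{Sm,CMS}. This hypersurface satisfies the same inequality with the weight $\psi-\log\phi$, where $\phi>0$ is a first eigenfunction of the second variation. Eight such steps lead to a connected surface of non-zero degree over $S^2$, whose area is $<8\pi/\sigma$ by the Gauss--Bonnet formula. Its image in $B$ is essential. Letting the perturbations tend to zero gives $A\leq8\pi/\sigma$.

\section{From tori to spheres}\label{s5}

\noindent\textbf{5.A. Proof of Theorem 1.C.}
Let $m_i=\dim X_i$ and $k_i=m_i-2$. Apply 3.A with $A=16\pi/\varepsilon$, and then 4.C. This fixes $\delta$. Let $R$ be a large integer, and pass to the finite coverings
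\[
\tilde P_i=S^2\times\tilde T_i,\qquad \tilde T_i=\R^{k_i}/(10R\,\Z)^{k_i}.
\]
All functions and metrics lift. So does $\Theta$, which is still given by \eqref{Theta}, with $V_i$ replaced by its covering $\tilde V_i$. We keep the same notation for the lifts, and \eqref{main} remains valid. Let $D(\rho)\subset\tilde T_i$, $\rho\leq4R$, denote the closed Euclidean ball of radius $\rho$ about the origin. For large $R$ the open shell between $D(3R)$ and $D(4R)$ contains a small ball $E_i$ whose closure is disjoint from that of $\tilde V_i\times\R^4$.

\stp{The manifold $Y$.} If $X_i$ admits a metric with $\Sc>0$, let $X_i'=X_i$. Otherwise let $X_i'=X_i\#(\CP^2\times S^{m_i-4})$. This manifold is simply connected and not spin, so it admits $\Sc>0$ by \cite{GL}. In either case give $X_i'$ a metric with $\Sc>5$.

Let $Y_i$ be obtained from $\tilde P_i$ by surgery on $S^2\times\{\text{centre of }E_i\}$, followed by a connected sum with $X_i'$ in the new piece. Thus $S^2\times E_i$ is replaced by
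\[
N_i\cong\bigl(D^3\times S^{k_i-1}\bigr)\#X_i' .
\]
By 2.A(i), $G_i$ extends over $N_i$ with $\Sc>5$. Extend $\Theta_i$ over $N_i$ by the identity. On $Y=Y_1\times Y_2$ define $G$ and $\Theta$ as before on $\Omega$, and as $G_1\oplus G_2$ and $\Theta_1\times\Theta_2$ outside $\Omega$. This makes sense because the maps $\theta_z$ preserve $\tilde V_i\times\R^4$. The new $\Theta\colon Y\to Y$ is again homotopic to the identity. Also $\Sc(G)\geq4$ on all of $Y$, since at points with a coordinate in $N_1$ or $N_2$ we have $\Sc(G)>5-1$. If both $X_i'$ are spin, so is $Y$.

\stp{The metrics on $X_i$.} Collapsing the complement of the interior of $D(4R)$ to a point turns $\tilde T_i$ into $S^{k_i}$, and the above surgery turns $S^2\times S^{k_i}$ into $S^{m_i}$. After pinching off the auxiliary summand of $X_i'$, if there is one, we obtain a smooth map of degree one
\[
c_i\colon\ Y_i\to S^{m_i}\#X_i=X_i .
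\]
It maps $U_i=S^2\times D(3R)$ diffeomorphically onto its image, which we identify with $U_i$, and $c_i^{-1}(U_i)=U_i$.

Let $\chi_i\colon X_i\to[0,1]$ be a smooth function supported in the interior of $U_i$ and equal to $1$ on $S^2\times D(2R)$. Fix any metric $g_i'$ on $X_i$ and put
\[
\bar g_i=\chi_ig_i+\delta'g_i' ,
\]
where $\delta'>0$ is chosen below. If $X_1=X_2$, all choices can be made equal, and then $\bar g_1=\bar g_2$.

\stp{The lower bound.} Regard $\chi_ig_i$ as a quadratic form on $Y_i$. We claim that
\begin{equation}\label{cut}
\Theta^*(\chi_1g_1\oplus\chi_2g_2)\leq3G\qquad\text{on }Y .
\end{equation}
On $\Omega$ this follows from \eqref{main}. Next, restrict \eqref{main} to slices $\tilde P_1\times{\rm pt}$ and ${\rm pt}\times\tilde P_2$ disjoint from $\Omega$. This gives $\Theta_i^*g_i\leq3G_i$ on $\tilde P_i$. Since $\Theta_i^*(\chi_ig_i)$ vanishes on $N_i$, we get $\Theta_i^*(\chi_ig_i)\leq3G_i$ on $Y_i$. This proves \eqref{cut} outside $\Omega$.

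By \eqref{cut}, for small $\delta'$ the map
\[
(c_1\times c_2)\circ\Theta\colon\ (Y,4G)\to(X_1,\bar g_1)\times(X_2,\bar g_2)
\]
is distance decreasing. It has degree one, and $\Sc(4G)\geq1$.

\stp{The upper bound.} Let $Y'$ be a closed oriented Riemannian $m_i$-manifold with a smooth distance decreasing map $Y'\to(X_i,\bar g_i)$ of non-zero degree. Choose $\rho\in(R,2R)$ such that this map is transverse to $S^2\times\partial D(\rho)$. Let $Q$ be a component of the preimage of $S^2\times D(\rho)$ on which the degree is non-zero.

Over this region $\bar g_i\geq f_i^*b+\delta|dt|^2$. Hence the composite map $Q\to B$ does not increase areas. So every $2$-cycle in $Q$ of non-zero degree over $S^2$ has area $\geq A$.

Put $a=R/\sqrt{k_i}$, so that the cube $[-a,a]^{k_i}$ lies in the interior of $D(\rho)$. Compose each Euclidean coordinate with a smooth monotone function $\R\to[-1,1]$ which equals $\pm1$ exactly where $\pm t\geq a$. This gives a map as in 2.C, with all $d_j\geq2a\sqrt\delta$. Therefore
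\[
\Sc^\rtimes(Y')\leq\frac{8\pi}A+\frac{8\pi^2k_i}{4a^2\delta}=\frac\varepsilon2+\frac{2\pi^2k_i^2}{\delta R^2}.
\]
Since $\delta$ was fixed before $R$, we may take $R$ so large that the right side is $\leq\varepsilon$ for $i=1,2$.\eop

\itm{5.B. Proof of Corollary 1.D.}
The invariant $\Sd_{\rm sp}$ does not increase when the metric increases, and it is divided by $c$ when the metric is multiplied by $c$. Comparison with round metrics and \eqref{round} then show that all three invariants are positive and finite. They are also continuous in the $C^0$-topology on metrics. By \eqref{super}, only the listed triples can occur.

Conversely, let $(s_1,s_2,s)$ be such a triple. Join round metrics linearly to the metrics given by 1.C for $\varepsilon=\min(s_1,s_2)/s$. Along this path rescale each factor so that $\Sd_{\rm sp}[X_i]=s_i$. At the round end, $\Sd_{\rm sp}[X_1\times X_2]=s_1+s_2$ by \eqref{round}. At the other end the two metrics have been multiplied by factors $\leq\varepsilon/s_i\leq1/s$, so $\Sd_{\rm sp}[X_1\times X_2]\geq s$. By continuity the value $s$ is attained.\eop

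\itm{5.C. Questions.}
(i) The bound $m_i\geq10$ comes from the inclusion $S^2\times V\times\R^4\subset P_i$ with $\dim V\geq4$, and we do not claim that it is optimal. What are the least dimensions in which additivity fails for fundamental classes? Does it hold for products of two surfaces?

(ii) For which Riemannian manifolds $X$ does $\Sd[X\times X']_\Q=\Sd[X]_\Q+\Sd[X']_\Q$ hold for every $X'$? Does it hold whenever $X$ has non-negative curvature operator?

\end{document}
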